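\documentclass[11pt,letterpaper,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{thm}
\renewcommand\thesubsection{\thesection.\Alph{subsection}}
\setlist[enumerate]{label=\textup{(\roman*)},itemsep=3pt,leftmargin=2.2em}

\newcommand{\bC}{\mathbb C}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bH}{\mathbb H}
\newcommand{\bA}{\mathbb A}
\newcommand{\bP}{\mathbb P}
\newcommand{\bD}{\mathbb D}
\newcommand{\sO}{\mathscr O}
\newcommand{\sJ}{\mathscr J}
\newcommand{\sK}{\mathscr K}
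\newcommand{\sL}{\mathscr L}
\newcommand{\sQ}{\mathscr Q}
\newcommand{\Om}{\underline{\Omega}}
\newcommand{\hR}{\widehat R}
\newcommand{\hS}{\widehat S}
\newcommand{\dR}{\widehat{L\Omega}{}}
\newcommand{\cdh}{\mathrm{cdh}}
\newcommand{\mot}{\mathrm{mot}}
\newcommand{\mh}{\mathfrak h}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\mult}{mult}

\begin{document}

\title[Algebraic cycles and higher rational singularities]
{Algebraic cycles and higher rational singularities:\\ A local Mumford--Roitman theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is proved that an isolated complete intersection singularity of dimension at
least $2m+2$ is $m$-rational if the Chow groups of its complete local ring have
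countable rank in dimensions at most $m+1$. Versions are given for arbitrary normal
isolated singularities, and for rational homology manifolds with non-isolated
singularities. In the graded case, the $m$-Du~Bois property is characterized by the
invariance of the same Chow groups under completion.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\noindent
Rational and Du~Bois surface singularities can be recognized by their divisors. The
class group of a complete normal surface singularity over $\bC$ is finite if the
singularity is rational, and has uncountable rank otherwise
\cite{Mum61,Sto69,Lip69}. A normal graded surface singularity is Du~Bois if and only
if its class group is unchanged by completion \cite{Dan68,Fle81}.

For smooth projective varieties, the link between cycles and Hodge theory is known
to go far beyond divisors. Mumford and Roitman showed that holomorphic forms of
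degree at least two make the group of zero-cycles infinite dimensional
\cite{Mum68,Roi72}. More generally, if the Chow groups are small in dimensions at
most $m$, then $h^{i,q}=0$ for $i\leq m$ and $q\neq i$ \cite{BS83,Par94,Lat98}.

The problem addressed here is to find the local counterpart of this theorem. Dao,
Iyama, Takahashi, and Vial applied Roitman's theorem to $\operatorname{Proj}$ of a
standard graded ring to obtain a criterion for rational singularities, and asked for
an analogue for complete local rings \cite[\S3]{DITV15}. To account for forms of
higher degree one needs the \emph{higher rational} and \emph{higher Du~Bois}
singularities of \cite{MOPW23,JKSY22,MP22,FL24a,FL24b,SVV23}. These have been related
to $K$-regularity by Shen \cite{She25}, and to the vanishing of negative $K$-groups by
Burke, Popa, and Shen \cite{BPS26}. We show that they are detected by cycles, one
dimension for each degree of forms.

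Let $A_j(\hR)$ denote the Chow group of $j$-dimensional cycles of a local ring $\hR$,
tensored with $\bQ$. The remaining definitions are in Section~\ref{sec:forms}.

\begin{thm}[= Theorem~\ref{thm:lci}]\label{intro:lci}
Let $X$ be a complex local complete intersection of dimension $n$, $x\in\Sing X$ a
closed point, and $s=\dim_x\Sing X$. Let $m\geq0$ be such that $2m+2\leq n-s$. Assume
that either $s=0$ or $X$ is a rational homology manifold. If
$A_j(\widehat\sO_{X,x})$ is countable for every $j\leq s+m+1$, then $X$ has
$m$-rational singularities near $x$.
\end{thm}

\begin{cor}[= Corollary~\ref{cor:hyp}]
If in addition $X$ is a hypersurface, then its minimal exponent at $x$ is greater
than $m+1$, and $(m+1)\mult_xX\leq n$.
\end{cor}

For isolated singularities we prove a more precise statement, which needs no
assumption on the equations or on the depth.

\begin{thm}[= Theorem~\ref{thm:isolated}]\label{intro:isolated}
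Let $x\in X$ be a normal isolated singularity of dimension $n$, let $\pi:Y\to X$ be a
strong log resolution with reduced exceptional divisor $E$, and let $1\leq c<n$.
Assume that $A_j(\widehat\sO_{X,x})$ is countable for every $j\leq n-c$. Then these
groups are finite dimensional, and for all $q\geq c$ and $i<q$,
\[
  h^q(\Om^i_X)_x=0,\qquad\text{and}\qquad
  R^q\pi_*\Omega^i_Y(\log E)_x=0\quad\text{if }i+q<n.
\]
\end{thm}

We also extend the theorem of Danilov and Flenner to cycles of every codimension.
Here the result is an equivalence.

\begin{thm}[cf.~Theorem~\ref{thm:graded}]\label{intro:graded}
Let $S$ be a positively graded complete intersection of dimension $n\geq 2$ over
$S_0=\bC$ with an isolated singularity, and let $\hS$ be its completion at the vertex.
Then $A_j(S)\to A_j(\hS)$ is bijective for $j>n/2$. If $2m+2\leq n$, then it is
bijective for all $j\leq m+1$ if and only if $\Spec S$ has $m$-Du~Bois singularities.
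\end{thm}

\begin{rem}
Two questions are left open. For $s>0$ we do not know how to dispense with the
topological assumption in Theorem~\ref{intro:lci}, although it may be weakened to the
condition $D_m$ of \cite{PP24}. We also do not prove the converse of
Theorem~\ref{intro:lci}. For cones, that converse is a form of the conjecture on Chow
groups of hypersurfaces of small degree studied in \cite{Par94,ELV97}.
\end{rem}

The main difficulty is that the classical proof, which decomposes the diagonal, only
sees singular cohomology. The higher cohomology sheaves of the Du~Bois complexes are
not part of the cohomology of the link, so a different source of cycles is needed. It
is provided by Drinfeld's vanishing of $K_{-1}$ for henselian local rings
\cite{Dri06} and the comparison of $K$-theory with $\cdh$-cohomology
\cite{CHW08,EM23}. Together these turn cohomology classes of truncated Du~Bois
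complexes into algebraic cycles. To see that the cycles are non-trivial we use
absolute cycle classes, as in \cite{EP94}, and an injectivity statement proved by the
truncation argument of \cite{SVV23,PSV24,Kov25}. Once the Du~Bois complexes are under
control, classes on $E$ lift to the resolution, and the diagonals of the strata of
$E$ can be decomposed by the method of Bondarko and Sosnilo \cite{BoS14}.

The paper is organized as follows. Section~\ref{sec:prelim} collects what we need
about Chow groups and motivic cohomology. Section~\ref{sec:forms} reviews the
complexes of forms and the singularities, and proves the injectivity statement. The
cycles are constructed in Section~\ref{sec:cycles}, and the link is treated in
Section~\ref{sec:link}. The theorems above are deduced in
Section~\ref{sec:applications}.

\section{Preliminaries}\label{sec:prelim}
\noindent
All Chow groups, motives, and motivic cohomology groups have rational coefficients.
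Note that a $\bQ$-vector space is countable if and only if its dimension is at most
countable.

\begin{notation}\label{setup}
Throughout, $X$ is a normal affine variety of dimension $n\geq2$ over $\bC$ and
$x\in\Sing X$ is a closed point. We shrink $X$ so that $s:=\dim_x\Sing X=\dim\Sing X$,
and so that $\Sing X=\{x\}$ if $s=0$. We fix a projective \emph{strong log
resolution} $\pi:Y\to X$. That is, $\pi$ is an isomorphism over the smooth locus and
$E:=\pi^{-1}(\Sing X)_{\mathrm{red}}$ is an snc divisor.

Let $R$ be the henselization and $\hR$ the completion of $\sO_{X,x}$. Put
$Y_R:=Y\times_X\Spec R$, and let $U\subseteq Y_R$ be the complement of the preimage of
$E$. Then $U$ is the regular locus of $\Spec R$, so the restriction
\begin{equation}\label{eq:restriction}
  A_{n-p}(R)\longrightarrow\CH^p(U)
\end{equation}
is surjective. It is bijective if $s=0$ and $p<n$.
\end{notation}

\subsection{Chow groups and completion}
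The next lemma allows us to work with $R$ in place of $\hR$.

\begin{lem}\label{lem:completion}
The map $A_j(R)\to A_j(\hR)$ is injective. If $s=0$, then it is bijective.
\end{lem}

\begin{proof}
The Riemann--Roch isomorphisms $G_0(-)_\bQ\simeq\bigoplus_jA_j(-)$
\cite[\S18.3, \S20.1]{Ful98} commute with completion, and $G_0(R)\to G_0(\hR)$ is
injective because $R$ is excellent and henselian \cite{KK02}. Let $s=0$. Taking
syzygies shows that $G_0(\hR)$ is generated by modules that are locally free on the
punctured spectrum. Every such module is extended from $R$ by
\cite[Th\'eor\`eme~3]{Elk73}.
\end{proof}

\subsection{Motivic cohomology}\label{subsec:motivic}
For a noetherian $\bQ$-scheme $T$ let $\bQ(p)^{\cdh}(T)$ denote the $\bA^1$-invariant
motivic complex, and let $H^{j,p}(T)$ be its $j^{\text{th}}$ cohomology group. This
theory satisfies $\cdh$-descent and commutes with filtered colimits of rings. On
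varieties it is represented in Voevodsky's category of motives. If $Z$ is smooth over
a field, then $H^{2p,p}(Z)=\CH^p(Z)$, and $H^{j,p}(Z)=0$ whenever $j>2p$ or
$j>p+\dim Z$. For these facts see \cite{MVW06} and \cite[\S1.1]{EM23}.

We will also use the motivic complexes $\bQ(p)^{\mot}$ of Elmanto and Morrow. In the
following statement, $\dR$ is the Hodge-completed derived de~Rham complex over $\bQ$.

\begin{thm}[{\cite[Thm.~1.1, \S1.2, \S4]{EM23}}]\label{thm:EM}
Let $T$ be a noetherian $\bQ$-scheme of finite dimension.
\begin{enumerate}
\item $H^j(\bQ(p)^{\mot}(T))$ is the Adams eigenspace of weight $p$ in
  $K_{2p-j}(T)_\bQ$.
\item There is a natural homotopy cartesian square
  \[
    \begin{array}{ccc}
      \bQ(p)^{\mot}(T)&\longrightarrow&R\Gamma(T,\dR^{\geq p})\\
      \big\downarrow&&\big\downarrow\\
      \bQ(p)^{\cdh}(T)&\longrightarrow&R\Gamma_{\cdh}(T,\dR^{\geq p}),
    \end{array}
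  \]
  whose lower arrow extends the de~Rham cycle class map of smooth schemes.
\item The complex $\dR$ satisfies $\cdh$-descent. Hence the square and the connecting
  morphism $L\Omega^{<p}\to\dR^{\geq p}[1]$ give a distinguished triangle
  \[
    \bQ(p)^{\mot}(T)\longrightarrow\bQ(p)^{\cdh}(T)\longrightarrow
    \Cone\big[R\Gamma(T,L\Omega^{<p}_{/\bQ})\to
    R\Gamma_{\cdh}(T,\Omega^{<p}_{/\bQ})\big][-1]\overset{+1}\longrightarrow.
  \]
\end{enumerate}
\end{thm}

\noindent
Projecting $\dR^{\geq p}$ to $\Omega^p_{/\bQ}[-p]$ gives the \emph{absolute Hodge class}
\[
  \cl:H^{2p,p}(T)\longrightarrow H^p_{\cdh}(T,\Omega^p_{/\bQ}).
\]

\subsection{Correspondences of small dimension}
Let $k\subseteq\bC$ be an algebraically closed field. We use contravariant Chow
motives over $k$. For a connected smooth projective $Z$ and an integer $b$, the motive
$\mh(Z)(-b)$ has Chow groups $\CH^a(\mh(Z)(-b))=\CH^{a-b}(Z)$. For any Chow motive
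$M$,
\[
  \operatorname{Hom}(\mh(Z)(-b),M)=\CH^{\dim Z+b}(\mh(Z)\otimes M).
\]
The motivic cohomology groups $H^{j,a}(M_K)$, for a field $K\supseteq k$, are
additive functors of $M$. So are the Hodge components of the cohomology of $M_\bC$,
which we denote by $\mathrm{Hdg}^{u,v}(M)$.

\begin{defn}
For an integer $e$, let $\sJ_e$ be the ideal of those morphisms of Chow motives that
factor through a finite direct sum of motives $\mh(Z)(-b)$ with $\dim Z+b\leq e$.
\end{defn}

\begin{lem}\label{lem:ideal}
\leavevmode
\begin{enumerate}
\item A morphism in $\sJ_e$ acts as zero on $H^{j,a}(-_K)$ if $j-a>e$, and on
  $\mathrm{Hdg}^{u,v}$ if $v>e$.
\item Let $W$ be smooth and projective and let $e=\dim Z+b$. Restriction to the
  generic point of $Z$ is a surjection
  $\operatorname{Hom}(\mh(Z)(-b),\mh(W))\to\CH^e(W_{k(Z)})$ whose kernel is contained
  in $\sJ_{e-1}$.
\end{enumerate}
\end{lem}

\begin{proof}
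For (i), note that $H^{j-2b,a-b}(Z_K)=0$ if $j-a>\dim Z+b$, and that
$H^{v-b}(Z,\Omega_Z^{u-b})=0$ if $v>\dim Z+b$. For (ii), the localization sequence
gives the surjectivity, and shows that an element of the kernel is supported on
$D\times W$ for a divisor $D\subset Z$. It lifts to $\widetilde D\times W$, where
$\widetilde D\to D$ is a resolution. Hence it factors through
$\mh(\widetilde D)(-b)$.
\end{proof}

\section{Complexes of differential forms}\label{sec:forms}

\subsection{Singularities}
Let $\Om^i_X$ be the $i^{\text{th}}$ graded piece of the Du~Bois complex of $X$,
shifted so that it agrees with $\Omega_X^i$ on the smooth locus.

\begin{notation}
Put $B^{i,q}:=h^q(\Om^i_X)\otimes R$ and
$C^{i,q}:=R^q\pi_*\Omega^i_Y(\log E)\otimes R$. The morphisms
$\Om_X^i\to R\pi_*\Omega^i_Y\to R\pi_*\Omega_Y^i(\log E)$ induce maps
\[
  \varrho^{i,q}:B^{i,q}\longrightarrow C^{i,q}.
\]
\end{notation}

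\begin{defn}
A local complete intersection $X$ is \emph{$m$-Du~Bois} if $\Omega^i_X\to\Om^i_X$ is
an isomorphism for all $i\leq m$. It is \emph{$m$-rational} if
$\Omega^i_X\to R\pi_*\Omega^i_Y(\log E)$ is an isomorphism for all $i\leq m$.

Let $\bD_X=R\mathscr Hom(-,\omega_X^\bullet)[-n]$. An arbitrary $X$ satisfies
\emph{condition $D_m$} if the natural morphism $\Om^i_X\to\bD_X(\Om_X^{n-i})$ is an
isomorphism for all $i\leq m$. A rational homology manifold satisfies $D_m$ for every
$m$ \cite{PP24}.
\end{defn}

\noindent
We gather the known results that will be used.

\begin{thm}\label{thm:known}
\leavevmode
\begin{enumerate}
\item\label{k:steenbrink} $B^{i,q}=0$ if $i+q>n$. If $i<n$ and $B^{i',q}=0$ for all
  $i'<i$ and $q>0$, then also $B^{i,n-i}=0$.
\item\label{k:lci} If $X$ is a local complete intersection, then $B^{i,q}=0$ for
  $0<q<n-s-i-1$.
\item\label{k:crit} Let $X$ be a local complete intersection with $n-s\geq2m+2$. Then
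  $X$ is $m$-Du~Bois (respectively $m$-rational) near $x$ if and only if $B^{i,q}=0$
  (respectively $C^{i,q}=0$) for all $i\leq m$ and $q>0$.
\item\label{k:Dm} If $X$ satisfies $D_m$ and $m<n-s$, then $\varrho^{i,q}$ is bijective
  for all $i\leq m$ and all $q$.
\end{enumerate}
\end{thm}

\begin{proof}
Part (i) is \cite[4.1]{Ste85} and \cite[Prop.~C]{PSV24}, and (ii) is
\cite[Cor.~13.9]{MP22}. Part (iii) follows from \cite[\S5]{SVV23}. Indeed, for
$i\leq m\leq n-s-2$ the sheaf $\Omega^i_X$ is reflexive, so it coincides with the
torsion-free sheaf $h^0(\Om^i_X)$. For (iv), the morphism defining $\varrho^{i,q}$
factors through $\bD_X(\Om^{n-i}_X)$ \cite[\S3]{Kov25}, and
$\bD_X(\Om_X^{n-i})\to R\pi_*\Omega^i_Y(\log E)$ is an isomorphism for $i<n-s$
\cite[Lemma~3.14]{FL24b}.
\end{proof}

\subsection{Absolute forms}\label{subsec:absolute}
Let $T$ be a variety over a field $k$ of characteristic zero. The $\cdh$-cohomology
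of $\Omega^i_{/k}$ and of $\Omega^i_{/\bQ}$ on $T$ is computed on a hyperresolution
\cite{CHW08}. In particular, the former is the hypercohomology of $\Om^i_{T/k}$. On
the smooth components of the hyperresolution, $\Omega^i_{/\bQ}$ has a natural finite
filtration with quotients $\Omega^{i-j}_{/k}\otimes_k\Omega^j_{k/\bQ}$. These
descriptions are compatible with localization and henselization. Applying them with
$k=\bC$ to each term of the truncated de~Rham complex gives the following.

\begin{lem}\label{lem:pieces}
The group $\bH^d_{\cdh}(R,\Omega^{<p}_{/\bQ})$ has a finite filtration whose quotients
are subquotients of $B^{i,q}\otimes_\bC\Omega^j_{\bC/\bQ}$ with $i+j<p$ and $i+j+q=d$.
If $d\geq2p-1$, then only terms with $i<p\leq q$ occur. \qed
\end{lem}

\subsection{Injectivity at an isolated singularity}\label{subsec:isolated}
In this subsection $s=0$. Replace $X$ by a small contractible Stein neighborhood of
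$x$, and let $L$ be the link of $x$. Consider the short exact sequence of complexes
$0\to\sK^\bullet\to\sL^\bullet\to\sQ^\bullet\to0$ on $Y$, where
\[
  \sK^\bullet=\Omega_Y^\bullet(\log E)(-E),\qquad
  \sL^\bullet=\Omega_Y^\bullet(\log E),\qquad
  \sQ^\bullet=\Omega_Y^\bullet(\log E)|_E.
\]
For $q>0$ we have $B^{i,q}=H^q(Y,\sK^i)$ and $C^{i,q}=H^q(Y,\sL^i)$, and
$\varrho^{i,q}$ is induced by the inclusion. These groups vanish for $q\geq n$.

\begin{thm}[{\cite[\S1]{Ste83}, cf.~\cite[\S2]{FL24a}}]\label{thm:link}
\leavevmode
\begin{enumerate}
\item $H^\ell(L,\bC)\simeq\bH^\ell(Y,\sL^\bullet)\simeq\bH^\ell(E,\sQ^\bullet)$. The
  spectral sequence $H^q(E,\sQ^i)\Rightarrow H^{i+q}(L,\bC)$ degenerates at $E_1$, and
  $H^q(E,\sQ^i)=\Gr_F^iH^{i+q}(L)$.
\item For $\ell<n$, the sequence of mixed Hodge structures
  $H^\ell_E(Y)\to H^\ell(E)\to H^\ell(L)\to0$ is exact.
\end{enumerate}
\end{thm}

The next proof passes to the quotients by the Hodge filtration and factors a
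Hodge-theoretic surjection through them. This argument is taken from
\cite[\S2]{SVV23}, \cite{PSV24}, and \cite[\S\S7--8]{Kov25}, where it is applied to
projective varieties.

\begin{prop}\label{prop:inj}
Let $s=0$ and $q>0$. Assume that $B^{i',q'}=0$ whenever $i'<i$ and $i'+q'=i+q-1$. Then
$\varrho^{i,q}$ is injective.
\end{prop}

\begin{proof}
Put $\ell=i+q-1$. By Theorem~\ref{thm:link}(i), the composition
\[
  \bH^\ell(Y,\sL^\bullet)\longrightarrow\bH^\ell(Y,\sL^{\leq i})
  \longrightarrow\bH^\ell(E,\sQ^{\leq i})
\]
is surjective. So the second map is surjective, and hence
$\bH^{\ell+1}(Y,\sK^{\leq i})\to\bH^{\ell+1}(Y,\sL^{\leq i})$ is injective. The indices
in the assumption satisfy $q'\geq q>0$, so $\bH^\ell(Y,\sK^{\leq i-1})=0$. Therefore
$H^q(Y,\sK^i)\to\bH^{\ell+1}(Y,\sK^{\leq i})$ is injective as well. The composition of
these two injections factors through $\varrho^{i,q}$.
\end{proof}

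\section{Cycles from the Du~Bois complex}\label{sec:cycles}
\noindent
In this section the singular locus may have any dimension, until stated otherwise.

\subsection{The construction}

\begin{prop}\label{prop:construct}
For each $p\geq1$ there is an isomorphism
\[
  \Psi:\bH^{2p-1}_{\cdh}(R,\Omega^{<p}_{/\bQ})\overset\simeq\longrightarrow H^{2p,p}(R),
\]
and an injection $H^{2p+1,p}(R)\hookrightarrow\bH^{2p}_{\cdh}(R,\Omega^{<p}_{/\bQ})$.
Let $\theta\in H^p_{\cdh}(R,\Omega^{p-1}_{/\bQ})$, and let $[\theta]$ be its image under
$\Omega^{p-1}[1-p]\to\Omega^{<p}$. Then
\begin{equation}\label{eq:class}
  \cl(\Psi[\theta])=\pm\,d\theta\in H^p_{\cdh}(R,\Omega^p_{/\bQ}).
\end{equation}
\end{prop}

\begin{proof}
As $R$ is local, $K_0(R)_\bQ=\bQ$ has weight zero. As $R$ is henselian, $K_{-1}(R)=0$
by \cite[Thm.~3.7]{Dri06}. So $\bQ(p)^{\mot}(R)$ has no cohomology in degrees $2p$ and
$2p+1$, by Theorem~\ref{thm:EM}(i). The complex $L\Omega^{<p}_{R/\bQ}$ lies in degrees
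less than $p$. Hence in degrees at least $p$, the cone in Theorem~\ref{thm:EM}(iii)
has the same cohomology as $R\Gamma_{\cdh}(R,\Omega^{<p}_{/\bQ})$. The long exact
sequence of that triangle gives $\Psi$ and the injection.

By the construction of the triangle, the de~Rham class of $\Psi[\theta]$ in
$\bH^{2p}_{\cdh}(R,\dR^{\geq p})$ agrees, up to sign, with the image of $[\theta]$ under
the connecting morphism, modulo the image of $\bH^{2p}(R,\dR^{\geq p})$. Now project to
$H^p_{\cdh}(R,\Omega^p_{/\bQ})$. The connecting morphism becomes $d$. The ambiguity
factors through $H^p(L\Omega^p_{R/\bQ})$, which is zero because $p>0$. This proves
\eqref{eq:class}.
\end{proof}

\subsection{Non-triviality}
Choose a countable algebraically closed field $k\subset\bC$ over which $X$, $x$, $\pi$,
and the components of $E$ are defined. Since $Y_R$ is pro-\'etale over
$Y=Y_k\times_k\Spec\bC$, we have
$\Omega^1_{Y_R/k}(\log E)=\Omega^1_{Y_R/\bC}(\log E)\oplus
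(\sO_{Y_R}\otimes_\bC\Omega^1_{\bC/k})$. Therefore
\[
  N^p:=H^p\big(Y_R,\Omega^p_{Y_R/k}(\log E)\big)
  =\bigoplus_{a=0}^pC^{a,p}\otimes_\bC\Omega^{p-a}_{\bC/k}.
\]

\begin{lem}\label{lem:logclass}
The map $\CH^p(Y_R)\to N^p$ induced by $\cl$ factors through $\CH^p(U)$.
\end{lem}

\begin{proof}
Let $Z\subset Y_R$ be an integral closed subscheme of codimension $p$ that lies over
$E$. We need to show that its class is zero. This class comes from
$H^p_Z(Y_R,\Omega^p_{Y_R/k}(\log E))$. The sheaf is a direct sum of vector bundles on a
regular scheme, so this group injects into the local cohomology at the generic point
of $Z$. There, choose a regular system of parameters $f_1,\dots,f_p$ such that $f_1$
defines a component of $E$. Up to sign, the class of $Z$ is represented by the \v Cech
cocycle
\[
  \frac{df_1\wedge\dots\wedge df_p}{f_1\cdots f_p}
  =\frac{1}{f_2\cdots f_p}\cdot\frac{df_1}{f_1}\wedge df_2\wedge\dots\wedge df_p.
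\]
As a logarithmic form, this is defined without inverting $f_1$. So it is a coboundary.
\end{proof}

\begin{thm}\label{thm:cycles}
Let $0\leq i<p$. Assume that $B^{i',p+1}=0$ for all $i'<i$, and that
$\varrho^{i,p}\neq0$. Then the restriction $H^{2p,p}(R)\to\CH^p(U)$ has uncountable
image. In particular, $A_{n-p}(\hR)$ is uncountable.
\end{thm}

\begin{proof}
Let $O=\sO_{X_k,x}$. The modules $B^{i,q}$ and $C^{i,q}$ are obtained from their
analogues for $X_k$ by the faithfully flat base change $O\to R$. So there is a class
$\xi\in H^p_{\cdh}(O,\Omega^i_{/k})$ whose image $\bar\xi\in C^{i,p}$ is not zero, and
$H^{p+1}_{\cdh}(O,\Omega^{i'}_{/k})=0$ for $i'<i$. By the filtration in
\S\ref{subsec:absolute}, this vanishing implies that $\xi$ lifts to a class
$\tilde\xi\in H^p_{\cdh}(O,\Omega^i_{/\bQ})$.

For $\alpha\in\Omega^{p-1-i}_{\bC/\bQ}$ consider
$\alpha\wedge\tilde\xi\in H^p_{\cdh}(R,\Omega^{p-1}_{/\bQ})$, and let
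$z_\alpha\in\CH^p(Y_R)$ be the pull-back of $\Psi[\alpha\wedge\tilde\xi]$. By
\eqref{eq:class} and the naturality of $\cl$, the class of $z_\alpha$ in $N^p$ is
\[
  \pm\,d\alpha\wedge\bar\xi\ \pm\ \alpha\wedge d\bar\xi .
\]
Since $\xi$ is defined over $k$, we have $d\bar\xi\in C^{i+1,p}$. So the component of
this class in $C^{i,p}\otimes_\bC\Omega^{p-i}_{\bC/k}$ is $\pm\bar\xi\otimes d\alpha$.

The transcendence degree of $\bC$ over $k$ is uncountable and $p-i\geq1$. Hence
$d\alpha$ takes uncountably many values in $\Omega^{p-i}_{\bC/k}$. By
Lemma~\ref{lem:logclass}, the $z_\alpha$ take uncountably many values in $\CH^p(U)$.
The last statement follows from \eqref{eq:restriction} and Lemma~\ref{lem:completion}.
\end{proof}

\begin{cor}\label{cor:dichotomy}
Let $s=0$ and $1\leq c<n$.
\begin{enumerate}
\item If $B^{i,q}=0$ for all $q\geq c$ and $i<q$, then $H^{2p,p}(R)=H^{2p+1,p}(R)=0$ for
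  all $p\geq c$.
\item Otherwise, $H^{2p,p}(R)\to\CH^p(U)$ has uncountable image for some $c\leq p<n$.
\end{enumerate}
\end{cor}

\begin{proof}
Part (i) follows from Lemma~\ref{lem:pieces} and Proposition~\ref{prop:construct}. For
(ii), let $p$ be the largest integer such that $B^{i,p}\neq0$ for some $i<p$. Then
$c\leq p<n$. Let $i$ be the smallest such index. Then $B^{i',q'}=0$ for all $i'<i$ and
$q'\geq p$. So $\varrho^{i,p}$ is injective by Proposition~\ref{prop:inj}, and
Theorem~\ref{thm:cycles} applies.
\end{proof}

\section{The link}\label{sec:link}
\noindent
In this section $s=0$, so that $E$ is projective.

\subsection{Specialization}

\begin{notation}
Let $E^{(r)}$ be the disjoint union of the $(r+1)$-fold intersections of the
components of $E$. For a field $K\supseteq k$ let
\[
  \Lambda^p(K):=\coker\big[\gamma:\CH^{p-1}(E^{(0)}_K)\longrightarrow H^{2p,p}(E_K)\big],
\]
where $\gamma$ is the push-forward to $Y_K$ followed by the restriction to $E_K$. For
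each weight $a$, descent for the closed cover of $E$ gives a spectral sequence
\begin{equation}\label{eq:ss}
  \mathsf E_1^{r,j}=H^{j,a}(E^{(r)}_K)\Longrightarrow H^{r+j,a}(E_K).
\end{equation}
As $\dim E^{(r)}=n-1-r$, it shows that $\Lambda^p(K)=0$ for $p\geq n$.
\end{notation}

\begin{lem}\label{lem:special}
For $1\leq p<n$ there is an exact sequence
\[
  H^{2p,p}(R)\longrightarrow\CH^p(U)\longrightarrow\Lambda^p(\bC)
  \longrightarrow H^{2p+1,p}(R).
\]
\end{lem}

\begin{proof}
Descent for the abstract blow-up $Y_R\to\Spec R$ gives the exact sequence
\begin{equation}\label{eq:MV}
  \cdots\to H^{j,p}(R)\to H^{j,p}(Y_R)\oplus H^{j,p}(x)\to H^{j,p}(E)
  \to H^{j+1,p}(R)\to\cdots.
\end{equation}
Take $j=2p$, note that $H^{2p,p}(x)=0$, and divide the two middle terms by the images
of $\CH^{p-1}(E^{(0)})$.
\end{proof}

\begin{lem}\label{lem:constant}
Let $c\geq1$ and assume that $\Lambda^p(\bC)$ is countable for all $p\geq c$. After
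enlarging the countable algebraically closed field $k$, the following hold for every
finitely generated extension $K$ of $k$.
\begin{enumerate}
\item $\Lambda^p(k)\to\Lambda^p(K)$ is surjective for $p\geq c$.
\item $H^{2a+r,a}(E_K)=0$ for $r\geq1$ and $a+r\geq c$.
\end{enumerate}
\end{lem}

\begin{proof}
The map $\gamma$ is induced by a morphism $M(E)\to M(Y)\to M(E^{(0)})(1)[2]$ of
Voevodsky motives. So it is defined over any smooth base, and it commutes with
pull-backs, transfers, and residues.

Enlarge $k$ so that $\Lambda^p(k)\to\Lambda^p(\bC)$ is surjective for all $p\geq c$,
and embed $K$ into $\bC$ over $k$. A class in $\Lambda^p(K)$ that vanishes over $\bC$
vanishes over a smooth $K$-subalgebra of $\bC$. It then vanishes over a finite
extension of $K$, so it is zero by a transfer argument. Hence
$\Lambda^p(K)\to\Lambda^p(\bC)$ is injective, which proves (i).

For (ii) we may assume that $a\geq0$. Put $p=a+r$ and $K'=K(t_1,\dots,t_r)$. The
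iterated residue at $t_r=0,\dots,t_1=0$ is a map
\[
  \partial:H^{2p,p}(E_{K'})\longrightarrow H^{2a+r,a}(E_K).
\]
It is surjective, because $\partial(u\cup\{t_1,\dots,t_r\})=\pm u$. It kills the classes
defined over $k$. It also kills the image of $\gamma$, because the corresponding
residue for $E^{(0)}$ takes values in $H^{2(a-1)+r,a-1}(E^{(0)}_K)=0$. Then
$\partial=0$ by (i) applied to $K'$.
\end{proof}

\subsection{Decomposition of the diagonal}
Consider the complex of Chow motives $(M^\bullet,d)$ with
\[
  M^{-1}=\mh(E^{(0)})(-1)\qquad\text{and}\qquad M^r=\mh(E^{(r)})\quad\text{for }r\geq0.
\]
The first differential is the push-forward to a smooth compactification of $Y$
followed by restriction. The others are the alternating sums of restrictions. The
following is an instance of the mixed decomposition of the diagonal of
\cite[\S3]{BoS14}, modified to allow for constant cycles. We give a direct proof.

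\begin{prop}\label{prop:diagonal}
Under the assumptions of Lemma~\ref{lem:constant}, for each $r\geq0$ we can write
\begin{equation}\label{eq:diagonal}
  \id_{M^r}=dh+h'd+\varepsilon+\tau,
\end{equation}
where $h:M^r\to M^{r-1}$, $h':M^{r+1}\to M^r$, and $\varepsilon\in\sJ_{c-r-1}$. Here
$\tau=0$ if $r>0$, and $\tau$ factors through a finite sum of Tate motives if $r=0$.
\end{prop}

\begin{proof}
We use descending induction on $r$. The statement is empty for $r\geq n$. Fix $r\geq0$
and assume it for all larger indices.

\smallskip\noindent\emph{Step 1. Let $K$ be finitely generated over $k$, let
$a\geq c-r$, and let $z\in\CH^a(M^r_K)$ satisfy $dz=0$. If $r>0$, then $z$ is a
boundary. If $r=0$, then $z$ is the sum of a boundary and a class defined over $k$.}

Consider \eqref{eq:ss}. By the inductive hypothesis and Lemma~\ref{lem:ideal}(i),
\begin{equation}\label{eq:E2}
  \mathsf E_2^{r',j}=0\qquad\text{for } r'>r\text{ and } r'+j-a\geq c.
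\end{equation}
So all the differentials leaving $\mathsf E_2^{r,2a}$ vanish. As $\mathsf E_1^{r',j}=0$
for $j>2a$, no differential enters $\mathsf E_2^{r,2a}$, and the edge map
$H^{2a+r,a}(E_K)\to\mathsf E_2^{r,2a}$ is surjective. The claim now follows from
Lemma~\ref{lem:constant}(ii) if $r>0$, and from Lemma~\ref{lem:constant}(i) if $r=0$.

\smallskip\noindent\emph{Step 2. If \eqref{eq:diagonal} holds with
$\varepsilon\in\sJ_e$ for some $e\geq c-r$, then it holds with
$\varepsilon\in\sJ_{e-1}$.}

Let $\equiv$ denote congruence modulo $\sJ_{e-1}$. Write
$\varepsilon\equiv\sum_\nu u_\nu v_\nu$, with
\[
  M^r\overset{v_\nu}\longrightarrow\mh(Z_\nu)(-b_\nu)\overset{u_\nu}\longrightarrow M^r
  \qquad\text{and}\qquad\dim Z_\nu+b_\nu=e.
\]
By the inductive hypothesis, $\id_{M^{r+1}}\equiv dg+g'd$ for some $g$ and $g'$. Put
$\sigma=\id_{M^r}-gd$. Then $d\sigma\equiv0$ and $\sigma d=d$. By
Lemma~\ref{lem:ideal}(i), $d\sigma$ acts as zero on $\CH^e$. So the restriction of
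$\sigma u_\nu$ to the generic point of $Z_\nu$ is a cycle to which Step~1 applies, with
$a=e$. Lemma~\ref{lem:ideal}(ii) then gives
\[
  \sigma u_\nu\equiv dw_\nu+\tau_\nu .
\]
Here $\tau_\nu=0$ if $r>0$. If $r=0$, then $\tau_\nu$ is a correspondence of the form
$Z_\nu\times z$ with $z$ defined over $k$, so it factors through a Tate motive.
Therefore
\[
  \id_{M^r}=gd+\sigma(dh+h'd+\varepsilon+\tau)
  \equiv d\Big(h+\sum w_\nu v_\nu\Big)+(g+\sigma h')d
  +\Big(\sigma\tau+\sum\tau_\nu v_\nu\Big),
\]
which has the required form.

\smallskip
Since $\id_{M^r}\in\sJ_n$, finitely many applications of Step~2 complete the proof.
\end{proof}

\begin{cor}\label{cor:link}
Let $c\geq1$ and assume that $\Lambda^p(\bC)$ is countable for all $p\geq c$. Then
\begin{enumerate}
\item $\Lambda^p(\bC)$ is finite dimensional for all $p\geq c$, and
\item $\Gr_F^iH^{i+q}(L)=0$ whenever $q\geq c$, $i\neq q$, and $i+q<n$.
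\end{enumerate}
\end{cor}

\begin{proof}
By Proposition~\ref{prop:diagonal}, the vanishing \eqref{eq:E2} holds over $K=\bC$ for
all $r'>0$. Taking $a=p$ shows that $H^{2p,p}(E)$ is the kernel of
$\CH^p(M_\bC^0)\to\CH^p(M_\bC^1)$. So $\Lambda^p(\bC)$ is the cohomology of
$\CH^p(M_\bC^\bullet)$ in degree zero. By \eqref{eq:diagonal}, its identity factors
through a Chow group of a finite sum of Tate motives. This proves (i).

Let $\ell=i+q<n$. The weights of $H^\ell(E)$ are at most $\ell$. Those of
$H^\ell_E(Y)$ are at least $\ell$, and its part of weight $\ell$ is the image of
$H^{\ell-2}(E^{(0)})(-1)$. So by Theorem~\ref{thm:link}(ii) and strictness,
\[
  H^\ell(L)=\coker\big[H^{\ell-2}(E^{(0)})(-1)\to H^\ell(E)\big].
\]
The weight spectral sequence of $E$ degenerates at its second page. Hence the component
of type $(i,v)$ of $\Gr^W_{i+v}H^\ell(L)$ is the cohomology of
$\mathrm{Hdg}^{i,v}(M^\bullet)$ in degree $r=q-v\geq0$. In \eqref{eq:diagonal}, the
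term $\varepsilon$ acts as zero on it, because $v=q-r>c-r-1$. The term $\tau$ occurs
only for $r=0$, and then it acts as zero because $v=q\neq i$. This proves (ii).
\end{proof}

\section{Applications}\label{sec:applications}

\subsection{Small Chow groups}

\begin{thm}\label{thm:isolated}
Let $s=0$ and $1\leq c<n$. Assume that $A_j(\hR)$ is countable for all $j\leq n-c$.
Then
\begin{enumerate}
\item $B^{i,q}=0$ for $q\geq c$ and $i<q$,
\item $\Gr^i_FH^{i+q}(L)=0$ and $C^{i,q}=0$ for $q\geq c$, $i<q$, and $i+q<n$, and
\item $A_j(\hR)$ is finite dimensional for $j\leq n-c$.
\end{enumerate}
\end{thm}

\begin{proof}
By \eqref{eq:restriction} and Lemma~\ref{lem:completion}, $A_{n-p}(\hR)\simeq\CH^p(U)$
for $p<n$. So the second case of Corollary~\ref{cor:dichotomy} is excluded, which
proves (i). The first case and Lemma~\ref{lem:special} give
$A_{n-p}(\hR)\simeq\Lambda^p(\bC)$ for $c\leq p<n$. Hence Corollary~\ref{cor:link}
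applies. As $A_0(\hR)=0$, it yields (iii). It also yields the first vanishing in (ii).
The second follows from the exact sequence
\begin{equation}\label{eq:BC}
  B^{i,q}\longrightarrow C^{i,q}\longrightarrow\Gr_F^iH^{i+q}(L)\qquad(q>0)
\end{equation}
provided by \S\ref{subsec:isolated}.
\end{proof}

\begin{thm}\label{thm:lci}
Let $X$ be a local complete intersection and let $m\geq0$ satisfy $2m+2\leq n-s$.
Assume that $s=0$ or that $X$ satisfies $D_m$. If $A_j(\hR)$ is countable for all
$j\leq s+m+1$, then $X$ is $m$-rational near $x$.
\end{thm}

\begin{proof}
By Theorem~\ref{thm:known}\ref{k:crit}, we need to show that $C^{i,q}=0$ for $i\leq m$
and $q>0$.

First assume $D_m$. Then $\varrho^{i,q}$ is bijective for $i\leq m$ by
Theorem~\ref{thm:known}\ref{k:Dm}. Suppose that $B^{i,p}\neq0$ for some $i\leq m$ and
$p>0$, and choose $i$ minimal. By Theorem~\ref{thm:known}\ref{k:lci},
\[
  p\geq n-s-i-1\geq n-s-m-1>m\geq i.
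\]
So $A_{n-p}(\hR)$ is uncountable by Theorem~\ref{thm:cycles}. As $n-p\leq s+m+1$, this
is a contradiction.

Now let $s=0$, and apply Theorem~\ref{thm:isolated} with $c=n-m-1$. Note that $c>m$.
Let $i\leq m$ and $q>0$. Then $B^{i,q}=0$, by Theorem~\ref{thm:known}\ref{k:lci} if
$q<c$, and by Theorem~\ref{thm:isolated}(i) if $q\geq c$. By \eqref{eq:BC}, it remains
to prove that $\Gr^i_FH^\ell(L)=0$ for $i\leq m$ and $\ell>0$.

The link is $(n-2)$-connected \cite{Ham71}, and $H^{2n-1}(L)$ has type $(n,n)$. So only
$\ell=n-1$ and $\ell=n$ matter. The first case is covered by
Theorem~\ref{thm:isolated}(ii). Suppose that a type $(i,v)$ with $i\leq m$ occurs in
$H^n(L)\simeq H^{n-1}(L)^\vee(-n)$. Then $(n-i,n-v)$ occurs in $H^{n-1}(L)$, and so does
its conjugate $(n-v,n-i)$. The weights of $H^{n-1}(L)$ are at most $n-1$, so $n-v<i$.
This contradicts the first case.
\end{proof}

\begin{cor}\label{cor:hyp}
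In Theorem~\ref{thm:lci}, assume that $X$ is a hypersurface, and let
$\widetilde\alpha$ be its minimal exponent at $x$. Then $\widetilde\alpha>m+1$ and
$(m+1)\mult_xX\leq n$.
\end{cor}

\begin{proof}
A hypersurface is $m$-rational near $x$ if and only if $\widetilde\alpha>m+1$
\cite[Appendix]{FL24b}, \cite{MP25}. Moreover, $\widetilde\alpha\leq(n+1)/\mult_xX$ by
\cite[Thm.~E]{MP20}.
\end{proof}

\subsection{Completions of graded rings}

\begin{thm}\label{thm:graded}
Let $S$ be a finitely generated, normal, positively graded algebra of dimension
$n\geq2$ over $S_0=\bC$. Assume that the vertex $x$ is the only singular point of
$X=\Spec S$, and let $\hS$ be the completion of $S$ at $x$.
\begin{enumerate}
\item For $1\leq p<n$, the completion map is the inclusion of the first summand in a
  decomposition
  \[
    A_{n-p}(\hS)\simeq A_{n-p}(S)\oplus\bH^{2p-1}_{\cdh}(R,\Omega^{<p}_{/\bQ}).
  \]
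\item Let $1\leq c<n$. Then $A_j(S)\to A_j(\hS)$ is bijective for all $j\leq n-c$ if and
  only if $B^{i,q}=0$ for all $q\geq c$ and $i<q$. Otherwise one of the cokernels is
  uncountable.
\item Let $S$ be a complete intersection. Then $A_j(S)\to A_j(\hS)$ is bijective for
  $j>n/2$. If $m\geq0$ and $2m+2\leq n$, then it is bijective for all $j\leq m+1$ if and
  only if $X$ is $m$-Du~Bois.
\end{enumerate}
\end{thm}

\begin{proof}
For $j=0$ both Chow groups are zero, and for $j=n$ both are $\bQ$.

The grading gives an $\bA^1$-homotopy from $\id_X$ to the constant map, so
$H^{j,p}(X)\simeq H^{j,p}(x)$. By descent for $Y\to X$, the restriction
$H^{j,p}(Y)\to H^{j,p}(E)$ is then bijective for every $j$. It factors through
$H^{j,p}(Y_R)$. So \eqref{eq:MV} breaks up into split short exact sequences, and
\[
  \CH^p(Y_R)=\CH^p(Y)\oplus H^{2p,p}(R).
\]
The image of $\CH^{p-1}(E^{(0)})$ lies in the first summand. Dividing by it, we obtain
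$A_{n-p}(R)=A_{n-p}(S)\oplus H^{2p,p}(R)$. Now (i) follows from
Lemma~\ref{lem:completion} and Proposition~\ref{prop:construct}, and (ii) follows from
Corollary~\ref{cor:dichotomy}.

Let $S$ be a complete intersection. If $1\leq p<n/2$, then the terms of
Lemma~\ref{lem:pieces} with $d=2p-1$ satisfy $q>0$ and $i+q\leq n-2$. They vanish by
Theorem~\ref{thm:known}\ref{k:lci}, which proves the first claim in (iii).

For the second, put $c=n-m-1$. If the vanishing in (ii) holds, then $B^{i,q}=0$ for
$i\leq m$ and $q>0$, exactly as in the proof of Theorem~\ref{thm:lci}. So $X$ is
$m$-Du~Bois. Conversely, let $X$ be $m$-Du~Bois and let $q\geq c$. Then $B^{i,q}=0$ for
$i\leq m$ by definition. If $i>m$, then either $i+q>n$ or $(i,q)=(m+1,n-m-1)$. In both
cases $B^{i,q}=0$ by Theorem~\ref{thm:known}\ref{k:steenbrink}.
\end{proof}

\begin{rem}
For $p=1$ the second summand in (i) is $h^1(\Om_X^0)_x$, and one recovers the result of
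\cite{Dan68,Fle81} with rational coefficients. The role of $K_{-1}$ in comparing a
singularity with its completion is well known, see for instance \cite{PS21}. The
negative $K$-groups of cones over smooth varieties were computed in terms of twisted
absolute forms in \cite{CHWW13}.
\end{rem}

\subsection{Examples}

\begin{example}
Let $S=\bC[x_0,\dots,x_n]/(f)$, where $f$ has an isolated singularity and is weighted
homogeneous of degree $1$ for weights $0<w_i\leq1/2$. The minimal exponent is
$\sum w_i$, and $\Spec S$ is $m$-Du~Bois if and only if this number is at least $m+1$
\cite{MOPW23,JKSY22}. Let $2m+2\leq n$, and consider the Chow groups in dimensions at
most $m+1$. If $\sum w_i<m+1$, then completion adds uncountably many classes to one of
them. If $\sum w_i=m+1$, then completion changes none of them, but one of them is
already uncountable for $S$, by Corollary~\ref{cor:hyp}.
\end{example}

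\begin{example}
The bound $2m+2\leq n$ in Theorem~\ref{thm:lci} is sharp. Let $S$ be the cone over a
smooth quadric, with $n=2m+1\geq3$. The groups $A_j(S)$ are finite dimensional. So are
the groups $A_j(\hS)$, by Theorem~\ref{thm:graded}(iii) applied with $m-1$. However,
the minimal exponent is $m+1$, so the singularity is not $m$-rational.

It is also necessary to pass to the completion, or at least to the henselization. The
local ring of $x^2+y^3+z^7=0$ at the origin is factorial, although this singularity is
not rational.
\end{example}

\begin{thebibliography}{CHWW13}

\bibitem[BS83]{BS83}
{\sc S.~Bloch and V.~Srinivas}: \emph{Remarks on correspondences and algebraic cycles},
Amer. J. Math. \textbf{105} (1983), 1235--1253.

\bibitem[BoS14]{BoS14}
{\sc M.~V. Bondarko and V.~A. Sosnilo}: \emph{Detecting effectivity of motives, their
weights, connectivity, and dimension via Chow-weight (co)homology: a ``mixed motivic
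decomposition of the diagonal''}, arXiv:1411.6354.

\bibitem[BPS26]{BPS26}
{\sc A.~Burke, M.~Popa, and W.~Shen}: \emph{Negative $K$-theory and Hodge theory},
arXiv:2607.12672.

\bibitem[CHWW13]{CHWW13}
{\sc G.~Corti\~nas, C.~Haesemeyer, M.~E. Walker, and C.~Weibel}: \emph{$K$-theory of
cones of smooth varieties}, J. Algebraic Geom. \textbf{22} (2013), 13--34.

\bibitem[CHW08]{CHW08}
{\sc G.~Corti\~nas, C.~Haesemeyer, and C.~Weibel}: \emph{$K$-regularity, cdh-fibrant
Hochschild homology, and a conjecture of Vorst}, J. Amer. Math. Soc. \textbf{21}
(2008), 547--561.

\bibitem[Dan68]{Dan68}
{\sc V.~I. Danilov}: \emph{The group of ideal classes of a completed ring}, Mat. Sb.
\textbf{77} (1968), 533--541.

\bibitem[DITV15]{DITV15}
{\sc H.~Dao, O.~Iyama, R.~Takahashi, and C.~Vial}: \emph{Non-commutative resolutions and
Grothendieck groups}, J. Noncommut. Geom. \textbf{9} (2015), 21--34.

\bibitem[Dri06]{Dri06}
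{\sc V.~Drinfeld}: \emph{Infinite-dimensional vector bundles in algebraic geometry: an
introduction}, The unity of mathematics, Progr. Math., vol.~244, Birkh\"auser, 2006,
pp.~263--304.

\bibitem[Elk73]{Elk73}
{\sc R.~Elkik}: \emph{Solutions d'\'equations \`a coefficients dans un anneau
hens\'elien}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{6} (1973), 553--603.

\bibitem[EM23]{EM23}
{\sc E.~Elmanto and M.~Morrow}: \emph{Motivic cohomology of equicharacteristic schemes},
arXiv:2309.08463.

\bibitem[ELV97]{ELV97}
{\sc H.~Esnault, M.~Levine, and E.~Viehweg}: \emph{Chow groups of projective varieties of
very small degree}, Duke Math. J. \textbf{87} (1997), 29--58.

\bibitem[EP94]{EP94}
{\sc H.~Esnault and K.~H. Paranjape}: \emph{Remarks on absolute de Rham and absolute Hodge
cycles}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{319} (1994), 67--72.

\bibitem[Fle81]{Fle81}
{\sc H.~Flenner}: \emph{Divisorenklassengruppen quasihomogener Singularit\"aten}, J. Reine
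Angew. Math. \textbf{328} (1981), 128--160.

\bibitem[FL24a]{FL24a}
{\sc R.~Friedman and R.~Laza}: \emph{The higher Du Bois and higher rational properties for
isolated singularities}, J. Algebraic Geom. \textbf{33} (2024), 493--520.

\bibitem[FL24b]{FL24b}
{\sc R.~Friedman and R.~Laza}: \emph{Higher Du Bois and higher rational singularities},
Duke Math. J. \textbf{173} (2024), 1839--1881, with an appendix by M.~Saito.

\bibitem[Ful98]{Ful98}
{\sc W.~Fulton}: \emph{Intersection theory}, second ed., Springer-Verlag, 1998.

\bibitem[Ham71]{Ham71}
{\sc H.~Hamm}: \emph{Lokale topologische Eigenschaften komplexer R\"aume}, Math. Ann.
\textbf{191} (1971), 235--252.

\bibitem[JKSY22]{JKSY22}
{\sc S.-J. Jung, I.-K. Kim, M.~Saito, and Y.~Yoon}: \emph{Higher Du Bois singularities of
hypersurfaces}, Proc. Lond. Math. Soc. (3) \textbf{125} (2022), 543--567.

\bibitem[KK02]{KK02}
{\sc Y.~Kamoi and K.~Kurano}: \emph{On maps of Grothendieck groups induced by completion},
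J. Algebra \textbf{254} (2002), 21--43.

\bibitem[Kov25]{Kov25}
{\sc S.~J. Kov\'acs}: \emph{Complexes of differential forms and singularities: The
injectivity theorem}, arXiv preprint, 2025.

\bibitem[Lat98]{Lat98}
{\sc R.~Laterveer}: \emph{Algebraic varieties with small Chow groups}, J. Math. Kyoto
Univ. \textbf{38} (1998), 673--694.

\bibitem[Lip69]{Lip69}
{\sc J.~Lipman}: \emph{Rational singularities, with applications to algebraic surfaces and
unique factorization}, Inst. Hautes \'Etudes Sci. Publ. Math. \textbf{36} (1969),
195--279.

\bibitem[MVW06]{MVW06}
{\sc C.~Mazza, V.~Voevodsky, and C.~Weibel}: \emph{Lecture notes on motivic cohomology},
Clay Math. Monogr., vol.~2, Amer. Math. Soc., 2006.

\bibitem[Mum61]{Mum61}
{\sc D.~Mumford}: \emph{The topology of normal singularities of an algebraic surface and a
criterion for simplicity}, Inst. Hautes \'Etudes Sci. Publ. Math. \textbf{9} (1961),
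5--22.

\bibitem[Mum68]{Mum68}
{\sc D.~Mumford}: \emph{Rational equivalence of $0$-cycles on surfaces}, J. Math. Kyoto
Univ. \textbf{9} (1968), 195--204.

\bibitem[MOPW23]{MOPW23}
{\sc M.~Musta\c{t}\u{a}, S.~Olano, M.~Popa, and J.~Witaszek}: \emph{The Du Bois complex of
a hypersurface and the minimal exponent}, Duke Math. J. \textbf{172} (2023), 1411--1436.

\bibitem[MP20]{MP20}
{\sc M.~Musta\c{t}\u{a} and M.~Popa}: \emph{Hodge ideals for $\mathbb Q$-divisors,
$V$-filtration, and minimal exponent}, Forum Math. Sigma \textbf{8} (2020), e19.

\bibitem[MP22]{MP22}
{\sc M.~Musta\c{t}\u{a} and M.~Popa}: \emph{Hodge filtration on local cohomology, Du Bois
complex and local cohomological dimension}, Forum Math. Pi \textbf{10} (2022), e22.

\bibitem[MP25]{MP25}
{\sc M.~Musta\c{t}\u{a} and M.~Popa}: \emph{On $k$-rational and $k$-Du Bois local complete
intersections}, Algebr. Geom. \textbf{12} (2025), 237--261.

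\bibitem[Par94]{Par94}
{\sc K.~H. Paranjape}: \emph{Cohomological and cycle-theoretic connectivity}, Ann. of
Math. (2) \textbf{139} (1994), 641--660.

\bibitem[PP24]{PP24}
{\sc S.~G. Park and M.~Popa}: \emph{Hodge symmetry and Lefschetz theorems for singular
varieties}, arXiv:2410.15638.

\bibitem[PS21]{PS21}
{\sc N.~Pavic and E.~Shinder}: \emph{$K$-theory and the singularity category of quotient
singularities}, Ann. K-Theory \textbf{6} (2021), 381--424.

\bibitem[PSV24]{PSV24}
{\sc M.~Popa, W.~Shen, and A.~D. Vo}: \emph{Injectivity and vanishing for the Du Bois
complexes of isolated singularities}, arXiv:2409.18019.

\bibitem[Roi72]{Roi72}
{\sc A.~A. Roitman}: \emph{Rational equivalence of zero-dimensional cycles}, Mat. Sb.
\textbf{89} (1972), 569--585.

\bibitem[She25]{She25}
{\sc W.~Shen}: \emph{On higher Du Bois singularities and $K$-regularity}, preprint, 2025.

\bibitem[SVV23]{SVV23}
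{\sc W.~Shen, S.~Venkatesh, and A.~D. Vo}: \emph{On $k$-Du Bois and $k$-rational
singularities}, arXiv:2306.03977.

\bibitem[Ste83]{Ste83}
{\sc J.~H.~M. Steenbrink}: \emph{Mixed Hodge structures associated with isolated
singularities}, Singularities, Part 2 (Arcata, 1981), Proc. Sympos. Pure Math., vol.~40,
Amer. Math. Soc., 1983, pp.~513--536.

\bibitem[Ste85]{Ste85}
{\sc J.~H.~M. Steenbrink}: \emph{Vanishing theorems on singular spaces}, Ast\'erisque
\textbf{130} (1985), 330--341.

\bibitem[Sto69]{Sto69}
{\sc U.~Storch}: \emph{\"Uber die Divisorenklassengruppen normaler komplex-analytischer
Algebren}, Math. Ann. \textbf{183} (1969), 93--104.

\end{thebibliography}

\end{document}
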